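\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\rr{\mathbb{R}}
\def\DD{\mathcal{D}}
\def\TT{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Threshold solutions to a viscous Hamilton-Jacobi equation]
{The threshold between diffusive and hyperbolic behaviour for a viscous
Hamilton-Jacobi equation in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $(N+2)/(N+1)<p<2$, small solutions to $u_t-\Delta u=|\nabla u|^p$ in
$(0,\infty)\times\rr^N$ are known to behave as the heat kernel for large times,
and large positive ones as a Hopf-Lax solution to the inviscid equation. Exactly
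one further behaviour is shown to occur, namely convergence to a unique
self-similar solution. The classification covers all continuous initial data
which vanish at infinity and belong to the critical Lebesgue space, with no
condition of sign, size or symmetry. The data leading to the third behaviour form
the boundary of an open convex set, and the final height and the final mass obey
power laws near this boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the behaviour as $t\to\infty$ of the solutions to the Cauchy
problem
\begin{equation}\label{CP}
\left\{\begin{array}{lll}
u_t-\Delta u=|\nabla u|^p &\mbox{in}& (0,\infty)\times\rr^N,\\
u(0,\cdot)=u_0&\mbox{in}&\rr^N,
\end{array}\right.
\end{equation}
where $N\ge1$ and
\begin{equation}\label{range}
p_c:=\frac{N+2}{N+1}<p<2 .
\end{equation}
A coefficient $a\neq0$ in front of the gradient term is removed by multiplying $u$
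by a constant having the sign of $a$. Since $u_0$ may change sign, both source and
absorption are covered. The equation is a deterministic model of interface growth
\cite{KS}, and its well-posedness is studied in \cite{AB,BSW,GGK}.

For $p>1$ and rapidly decaying data of one sign, the large time behaviour is
understood, with one exception. Non-positive solutions approach a very singular
solution if $p<p_c$ \cite{BKL}, a Gaussian with a logarithmic correction if $p=p_c$
\cite{GL}, and a multiple of the heat kernel if $p>p_c$ \cite{BKL,BGK}. For
non-negative solutions, Lauren\c cot and Souplet \cite{LS} proved that the mass
stays bounded if $p\ge2$ and tends to infinity if $p\le p_c$, while both
possibilities occur in the range \eqref{range}. This range is the exception.
Benachour, Karch and Lauren\c cot \cite{BKL} showed that small data then lead to
the heat kernel, whereas suitably large data lead to a Hopf-Lax solution of
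$z_t=|\nabla z|^p$ with positive height; see also Gilding \cite{Gi}. These
sufficient conditions leave a gap. Are there other behaviours, for instance uniform
decay to zero with unbounded mass? Is the transition sharp? What happens at the
transition? To our knowledge these questions have remained open, even for $N=1$.
The recent works \cite{CM,CS} address different issues, namely forcing terms and
ancient solutions.

Our purpose is to answer the three questions. The answer resembles Kawanago's
theorem on the Fujita equation \cite{Ka} (see also \cite{Po,Qu}). That equation is
a gradient flow in self-similar variables. No such structure is known for
\eqref{CP}, and our proof uses no Liapunov functional.

\medskip

The following notation is used throughout. The norm of $L^q(\rr^N)$ is
$\|\cdot\|_q$, the heat kernel is $G(t,x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and
$$
p'=\frac{p}{p-1},\qquad \alpha=\frac{2-p}{2(p-1)}\in\Big(0,\frac N2\Big),\qquad
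r=\frac{N}{2\alpha}\in(1,\infty).
$$
The equation and the $L^r$-norm are invariant under the scaling
\begin{equation}\label{scal}
u_\lambda(t,x)=\lambda^{2\alpha}u(\lambda^2t,\lambda x),\qquad\lambda>0 .
\end{equation}
We take initial data in the Banach space $X=C_0(\rr^N)\cap L^r(\rr^N)$, where
$C_0(\rr^N)$ consists of the continuous functions vanishing at infinity. It
contains $C_0(\rr^N)\cap L^1(\rr^N)$. The Hopf-Lax solution of height $M>0$ is
$$
Z_M=(M-\zeta)_+,\qquad \zeta(t,x)=(p-1)p^{-p'}\,|x|^{p'}t^{-1/(p-1)} .
$$

\begin{defin}
A classical solution to \eqref{CP} is a bounded continuous function on
$[0,\infty)\times\rr^N$ which is of class $C^{1,2}$ for $t>0$ and satisfies
\eqref{CP} at every point.
\end{defin}

\begin{prop}\label{exist}
For every bounded continuous $u_0$ there is a unique classical solution $u$ to
\eqref{CP}. It depends monotonically on $u_0$ and satisfies, for $t>0$,
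\begin{gather}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}|\nabla u(s)|^p\,ds,\label{duh}\\
\|u(t)\|_\infty\le\|u_0\|_\infty,\qquad
\|\nabla u(t)\|_\infty\le 2\,t^{-1/2}\|u_0\|_\infty .\label{bern}
\end{gather}
\end{prop}

This is known, see \cite{AB,GGK}. The constant in \eqref{bern} comes from
Bernstein's method: $2t|\nabla u|^2+(u+\|u_0\|_\infty)^2$ is a subsolution to the
linearised equation. For $u_0\in X$, the supremum of $u(t)$ does not increase. If
$u_0$ is also integrable, the mass of $u(t)$ does not decrease. We may thus define
the final height and the final mass by
$$
M(u_0)=\lim_{t\to\infty}\sup_{x}u(t,x)\in[0,\infty),\qquad
I(u_0)=\lim_{t\to\infty}\int_{\rr^N}u(t,x)\,dx\in(-\infty,\infty].
$$

Our first result is the classification.

\begin{teo}\label{t1}
Assume \eqref{range}. The equation
\begin{equation}\label{prof}
\Delta f+\frac y2\cdot\nabla f+\alpha f+|\nabla f|^p=0\quad\mbox{in }\rr^N
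\end{equation}
has a unique non-zero solution $f\in X\cap C^2(\rr^N)$. It is positive, radially
symmetric and non-increasing, and $f(y)\le Ce^{-|y|^2/5}$. Put
$U(t,x)=t^{-\alpha}f(x/\sqrt t)$. For each $u_0\in X$, the classical solution $u$
to \eqref{CP} satisfies exactly one of the following statements as $t\to\infty$.
\begin{itemize}
\item[(D)] $\|u(t)\|_r+t^\alpha\|u(t)\|_\infty\to0$. If $u_0\in L^1(\rr^N)$, then
$I=I(u_0)$ is finite and
$$\|u(t)-IG(t)\|_1+t^{N/2}\|u(t)-IG(t)\|_\infty\to0 .$$
\item[(T)] $\|u(t)-U(t)\|_r+t^\alpha\|u(t)-U(t)\|_\infty\to0$. If
$u_0\in L^1(\rr^N)$, then $t^{\alpha-N/2}\|u(t)-U(t)\|_1\to0$.
\item[(H)] $M=M(u_0)$ is positive and $\|u(t)-Z_M(t)\|_\infty\to0$.
\end{itemize}
\end{teo}

The critical norm $\|u(t)\|_r$ thus tends to $0$, to $\|f\|_r$, or to infinity. In
case (T), an integrable solution decays uniformly to zero while its mass grows like
$\|f\|_1t^{N/2-\alpha}$. The radial form of \eqref{prof} and its counterpart with
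absorption have been studied by ODE methods \cite{BKoL,FK,QW}. We do not use these
results, and we claim no priority for the mere existence of a radial profile.

\begin{rem}
The space $L^r$ cannot be replaced by $L^q$ for any $q>r$. For small $\eps>0$, the
fixed point argument of Section~\ref{s2} applies to $u_0=\eps(1+|x|)^{-2\alpha}$.
Together with $u(t)\ge e^{t\Delta}u_0$, it gives
$c\eps\le t^\alpha\|u(t)\|_\infty\le C\eps$ for $t\ge1$. This is incompatible with
each of the three behaviours.
\end{rem}

Let $\DD$, $\TT$ and $\HH$ be the sets of $u_0\in X$ for which (D), (T) and (H)
hold. The transition between $\DD$ and $\HH$ is sharp.

\begin{teo}\label{t2}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] If $u_0\in\TT$ and $\psi\in X$ is non-negative and non-zero, then
$u_0+\psi\in\HH$ and $u_0-\psi\in\DD$.
\item[(ii)] The sets $\DD$ and $\HH$ are open in $X$, $\DD$ is convex, and $\TT$ is
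their common boundary.
\item[(iii)] If $g\in X$ is positive at some point, there is $a_*\in(0,\infty)$
such that $ag$ belongs to $\DD$ for $0\le a<a_*$, to $\TT$ for $a=a_*$, and to
$\HH$ for $a>a_*$.
\end{itemize}
\end{teo}

Our last result describes the solutions starting near $\TT$. Writing $f=f(|y|)$, we
put
\begin{gather}
\rho(y)=\exp\Big(\frac{|y|^2}{4}-p\int_0^{|y|}|f'(z)|^{p-1}dz\Big),\label{rho}\\
\mu=\alpha-\inf_{\varphi\in C_c^\infty(\rr^N)\setminus\{0\}}
\frac{\int\rho\,|\nabla\varphi|^2\,dy}{\int\rho\,\varphi^2\,dy}.\label{mu}
\end{gather}
Thus $\mu$ is the principal eigenvalue of the linearisation of \eqref{prof} at $f$.
It depends only on $N$ and $p$.

\begin{teo}\label{t3}
Assume \eqref{range}. Then $0<\mu<\alpha$. Let $u_0\in\TT$ and let
$\psi\in C_c(\rr^N)$ be non-negative and non-zero. Then
$$
\lim_{\eps\searrow0}\frac{\log M(u_0+\eps\psi)}{\log\eps}=\frac\alpha\mu .
$$
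If $u_0$ is integrable, we also have
$$
\lim_{\eps\searrow0}\frac{\log I(u_0-\eps\psi)}{\log\eps}=-\frac{N-2\alpha}{2\mu}.
$$
\end{teo}

The strategy comes from the study of the Dirichlet problem in a bounded domain by
Benachour, D\u abuleanu-Hapca and Lauren\c cot \cite{BDL}. They first rescale time
and use a comparison principle for the limit problem to show that the solution
eventually becomes small. From that time on, a fixed point argument in a weighted
space of Kato-Fujita type gives the decay rate of the heat equation. In $\rr^N$ the
second step survives with a different weight (Section~\ref{s2}), but the first one
fails, and Theorem~\ref{t1} lists the ways in which it does. We also borrow from
\cite{BDL} the observation that a term proportional to $|\nabla u|$ is a linear
convection term on monotone functions. It provides the upper barriers of
Sections~\ref{s3} and~\ref{s4}.

The heart of the proof is Section~\ref{s5}. We show there that the possible limits
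of the rescaled solutions are totally ordered, and then that there is only one of
them. The ingredients are Aleksandrov's reflection, a Sturm-type comparison with
time translates in the spirit of the steepness arguments of \cite{DGM}, and the
convexity of the nonlinearity, whose role in threshold problems is classical
\cite{Li}. The weight in Section~\ref{s2} is modelled on the supersolutions of
\cite{RS}. The content of Section~\ref{s3} is essentially known for non-negative
data \cite{BKL,Gi}; we include a proof which allows changes of sign.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay estimates for small initial data}\label{s2}

Set $H(\xi)=|\xi|^p$. The difference $w=\tilde u-u$ of two classical solutions
solves
\begin{equation}\label{lin}
w_t-\Delta w=b\cdot\nabla w,\qquad b=\int_0^1DH(\nabla u+\theta\nabla w)\,d\theta .
\end{equation}
In particular $\|w(t)\|_\infty\le\|w(0)\|_\infty$. By \eqref{bern}, we have
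$\|b(t)\|_\infty\le Ct^{-(p-1)/2}$. Since $p<2$, Duhamel's formula and the singular
Gronwall lemma give
\begin{equation}\label{cont}
\|w(t)\|_q+t^{1/2}\|\nabla w(t)\|_q\le C\|w(0)\|_q,\qquad
0<t\le T,\quad 1\le q\le\infty,
\end{equation}
where $C$ depends on $T$ and on a bound for
$\|u(0)\|_\infty+\|\tilde u(0)\|_\infty$. It follows that $u\in C([0,\infty);X)$
when $u_0\in X$, and that $u_0\mapsto u(t)$ is continuous in $X$.

Since $p>p_c$, we may fix $\sigma$ with $1<\sigma<Np/(N+2-p)$. Then
$$
\sigma<p,\qquad\sigma<r,\qquad
\gamma:=\frac p2+\frac{N(p-\sigma)}{2\sigma}>1 .
$$

\begin{prop}\label{small}
There is $\eps_0>0$, depending only on $N$ and $p$, such that, if $u_0\in X$ and
$\|u_0\|_r\le\eps_0$, then
\begin{equation}\label{KF}
|u(t)|+t^{1/2}|\nabla u(t)|\le C\,W(t),\qquad
W(t)=\big(e^{2t\Delta}|u_0|^\sigma\big)^{1/\sigma},
\end{equation}
and $u$ satisfies {\rm(D)}. If moreover $u_0\in L^1(\rr^N)$, then
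$\sup_t\|u(t)\|_1$ is bounded in terms of $N$, $p$, $\|u_0\|_1$ and
$\|u_0\|_\infty$.
\end{prop}

\begin{proof}
We may assume that $\eps=\|u_0\|_r>0$. As $|u_0|^\sigma\in L^{r/\sigma}(\rr^N)$ and
$1<r/\sigma<\infty$, the usual estimates for the heat semigroup give
\begin{equation}\label{West}
\|W(t)\|_\infty\le C\eps t^{-\alpha},\qquad
\lim_{t\to\infty}\big(\|W(t)\|_r+t^\alpha\|W(t)\|_\infty\big)=0 .
\end{equation}
Let $Y$ be the Banach space of functions $v$ which are continuous on
$(0,\infty)\times\rr^N$ together with $\nabla v$, and for which
$$
\|v\|_Y=\sup\frac{|v|+t^{1/2}|\nabla v|}{W}<\infty .
$$
There is $C_0$ such that $G(t)+t^{1/2}|\nabla G(t)|\le C_0G(2t)$. By Jensen's
inequality, $\|e^{t\Delta}u_0\|_Y\le C_0$.

Let $\mathcal{G}v$ denote the integral in \eqref{duh} with $v$ in place of $u$, and
let $v_1,v_2$ have norm at most $2C_0$. From \eqref{West} and the identity
$p(\alpha+1/2)=\alpha+1$ we get
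\begin{align*}
\big||\nabla v_1(s)|^p-|\nabla v_2(s)|^p\big|
&\le C\|v_1-v_2\|_Y\,s^{-p/2}W(s)^p\\
&\le C\|v_1-v_2\|_Y\,\eps^{p-\sigma}s^{\alpha(\sigma-1)-1}W(s)^\sigma .
\end{align*}
Since $e^{2(t-s)\Delta}W(s)^\sigma=W(t)^\sigma$, the function
$d=\mathcal{G}v_1-\mathcal{G}v_2$ satisfies
\begin{align*}
|d(t)|+t^{1/2}|\nabla d(t)|
&\le C\|v_1-v_2\|_Y\,\eps^{p-\sigma}W(t)^\sigma
\int_0^t\frac{t^{1/2}s^{\alpha(\sigma-1)-1}}{(t-s)^{1/2}}\,ds\\
&\le C\|v_1-v_2\|_Y\,\eps^{p-\sigma}\big(t^\alpha W(t)\big)^{\sigma-1}W(t)\\
&\le C\eps^{p-1}\|v_1-v_2\|_Y\,W(t).
\end{align*}
For small $\eps$, the map $v\mapsto e^{t\Delta}u_0+\mathcal{G}v$ is therefore a
contraction of the closed ball of radius $2C_0$ in $Y$. Its fixed point solves
\eqref{duh} and has gradient $O(t^{-1/2})$, so it coincides with $u$ by the singular
Gronwall lemma. This proves \eqref{KF}, and the first part of (D) follows from
\eqref{West}.

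Let now $u_0\in L^1(\rr^N)$. Then $\|W(t)\|_\sigma=\|u_0\|_\sigma$ and
$\|W(t)\|_\infty\le C(1+t)^{-N/2\sigma}$. Hence $F=|\nabla u|^p$ satisfies
$$
\|F(t)\|_1\le C\min\{t^{-p/2},t^{-\gamma}\},\qquad
\|F(t)\|_\infty\le Ct^{-\gamma-N/2},
$$
with constants depending only on $N$, $p$, $\|u_0\|_1$ and $\|u_0\|_\infty$. The
first estimate gives the bound on $\|u(t)\|_1$, the finiteness of $I$, and
$|I-\int u(t_1)|\le Ct_1^{1-\gamma}$. For $t\ge2t_1$, we apply \eqref{duh} from time
$t_1$ and split the integral at $t/2$ to obtain
$$
\|u(t)-e^{(t-t_1)\Delta}u(t_1)\|_1
+t^{N/2}\|u(t)-e^{(t-t_1)\Delta}u(t_1)\|_\infty\le Ct_1^{1-\gamma}.
$$
In these norms, $e^{(t-t_1)\Delta}u(t_1)$ is asymptotic to
$\big(\int u(t_1)\big)G(t)$. Letting $t\to\infty$ and then $t_1\to\infty$ completes
the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence to the Hopf-Lax solution}\label{s3}

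We begin with a lower bound which holds for all later times.

\begin{lemma}\label{sub}
Let $u_0\in X$, $t_0\ge0$, $\eta\ge0$ and $m,R>0$. Assume that $u(t_0)\ge-\eta$ in
$\rr^N$ and $u(t_0)\ge m-\eta$ in the ball $B(x_0,R)$. Define $\tau>0$ by
$\zeta(\tau,x)=m$ for $|x|=R$. Then
$$
u(t_0+t,x)\ge Z_m(t+\tau,x-x_0)-\eta-C_1(m/R)^{2-p},\qquad t\ge0,\ x\in\rr^N,
$$
with $C_1=C_1(N,p)$. In particular, $M(u_0)\ge m-\eta-C_1(m/R)^{2-p}$.
\end{lemma}

\begin{proof}
Since $p'>2$, the function $\zeta$ is of class $C^2$, and
$$
-\zeta_t=|\nabla\zeta|^p,\qquad \Delta\zeta=C_2\,\zeta^{(2-p)/p}\,t^{-2/p}
$$
with $C_2=C_2(N,p)$. Put
$$
h(t)=C_2\,m^{(2-p)/p}\int_0^t(s+\tau)^{-2/p}ds .
$$
As $p<2$ and $\tau$ is a constant multiple of $R^pm^{1-p}$, we have
$h\le C_1(m/R)^{2-p}$. In the region where $\zeta(t+\tau,x-x_0)<m$, the function
$m-\eta-\zeta(t+\tau,x-x_0)-h(t)$ is a subsolution. It lies below $u(t_0+t,x)$ at
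$t=0$, and also on the lateral boundary because $u\ge-\eta$ after time $t_0$. The
comparison principle gives the claim in this region. Outside it, the claim follows
from $u\ge-\eta$.
\end{proof}

\begin{prop}\label{hyp}
If $u_0\in X$ and $M=M(u_0)>0$, then $u$ satisfies {\rm(H)}.
\end{prop}

\begin{proof}
We have $Z_M(t,x)=Z_M(1,xt^{-1/p})$, and $Z_M(1)$ is Lipschitz continuous with
compact support. A fixed translation in $t$ and $x$ therefore changes $Z_M(t)$ by
$o(1)$ in $L^\infty(\rr^N)$. Let $\eps>0$.

For large $t_0$, we have $u(t_0)\ge e^{t_0\Delta}u_0\ge-\eps$. By \eqref{bern},
$u(t_0)\ge M-\eps$ in the ball of radius $R=\eps\sqrt{t_0}/(2\|u_0\|_\infty)$ centred
at a maximum point of $u(t_0)$. We take $t_0$ so large that
$C_1(M/R)^{2-p}\le\eps$. Lemma~\ref{sub} then yields $u(t)\ge Z_M(t)-3\eps$ for
large $t$.

For the upper bound, choose new values of $t_0$ and $R$ such that
$u(t_0)\le M+\eps$ in $\rr^N$ and $u(t_0)\le\eps$ outside $B(0,R)$. Let $\Psi(t,z)$
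solve the one-dimensional heat equation with $\Psi(0,z)=z_+$. Then
$0\le\Psi_z\le1$ and $0\le\Psi\le z_++\sqrt t$. For $q>0$ and a unit vector $e$, set
$$
\bar u(t,x)=\eps+q\,\Psi\big(t,M/q+R-x\cdot e+q^{p-1}t\big).
$$
We have $\bar u_t-\Delta\bar u=q^{p-1}|\nabla\bar u|\ge|\nabla\bar u|^p$ and
$\bar u(0)\ge u(t_0)$. By comparison, and since $e$ is arbitrary,
$$
u(t_0+t,x)\le\eps+(M-q|x|+q^pt)_++q(R+\sqrt t),\qquad q\ge0 .
$$
If $\zeta(t,x)\le M$, we choose $q=(|x|/pt)^{1/(p-1)}$. Then
$q|x|-q^pt=\zeta(t,x)$ and $q\le Ct^{-1/p}$. If $\zeta(t,x)>M$, we keep the value of
$q$ corresponding to $\zeta=M$, and the positive part vanishes. Thus
$$
u(t_0+t)\le Z_M(t)+\eps+Ct^{-1/p}(R+\sqrt t),
$$
and the last term tends to zero because $p<2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for solutions of zero final height}\label{s4}

A solution which decays at all does so at least at the self-similar rate.

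\begin{lemma}\label{apriori}
If $u_0\in X$ and $M(u_0)=0$, there is $C>0$ such that
\begin{equation}\label{type1}
t^\alpha\|u(t)\|_\infty+t^{\alpha+1/2}\|\nabla u(t)\|_\infty\le C,\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $u_0\in L^r(\rr^N)$, there is $B>0$ such that
$u(t)\ge e^{t\Delta}u_0\ge-Bt^{-\alpha}$. Given $T>0$, let $A$ be the maximum of
$t^\alpha\|u(t)\|_\infty$ on $[0,T]$, attained at $t_0$. Assume that $A\ge4B$ and put
$\ell=At_0^{-\alpha}$. Then $u(t_0)\ge-\ell/4$, so $u(t_0,x_0)=\ell$ for some $x_0$.

As $\|u(t_0/2)\|_\infty\le2^\alpha\ell$, we deduce from \eqref{bern} that
$\|\nabla u(t_0)\|_\infty\le2^{\alpha+2}\ell\,t_0^{-1/2}$. Hence $u(t_0)\ge\ell/2$ in
$B(x_0,R)$ with $R=2^{-\alpha-3}\sqrt{t_0}$. Lemma~\ref{sub} with $\eta=\ell/4$ and
$m=3\ell/4$ gives
$$
0=M(u_0)\ge\frac\ell2-C\big(\ell\,t_0^{-1/2}\big)^{2-p}
=\ell\Big(\frac12-CA^{1-p}\Big).
$$
So $A$ is bounded independently of $T$. The gradient bound follows from
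\eqref{bern} applied from time $t/2$.
\end{proof}

Because $(\alpha+1/2)(p-1)=1/2$, the drift in \eqref{lin} is $O(t^{-1/2})$ when both
solutions satisfy \eqref{type1}. This localises their difference.

\begin{lemma}\label{gauss}
Let $T\in(0,\infty]$ and $A,K,R>0$. Let $w\in C([0,T);C_0(\rr^N))$ be of class
$C^{1,2}$ for $t>0$. Assume that $w(0)=0$ outside $B(0,R)$ and that
$$
|w|\le At^{-\alpha},\qquad|w_t-\Delta w|\le Kt^{-1/2}|\nabla w|
\qquad\mbox{in }(0,T)\times\rr^N .
$$
Then there is $C$, depending only on $K$ and $\alpha$, such that
$$
|w(t,x)|\le CA\,t^{-\alpha}\exp\Big(-\frac{(|x|-R)_+^2}{5t}\Big).
$$
\end{lemma}

\begin{proof}
For a unit vector $e$ and $L>0$, put $\xi=(x\cdot e-R)/\sqrt t$ and
$\bar w=At^{-\alpha}e^{(L^2-\xi^2)/5}$. For $\xi>0$,
$$
\bar w_t-\Delta\bar w-Kt^{-1/2}|\nabla\bar w|
=\frac{\bar w}{t}\Big(\frac{\xi^2}{25}-\frac{2K\xi}{5}+\frac25-\alpha\Big).
$$
We fix $L=L(K,\alpha)$ so that the right-hand side is positive for $\xi\ge L$. Then
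$|w|\le\bar w$ for $\xi=L$. In the region $\{\xi>L\}$, $w$ tends to zero as $t\to0$
and as $|x|\to\infty$, and $\pm w-\bar w$ has no positive maximum. Hence
$|w|\le\bar w$ there. Choosing $e=x/|x|$, and using $|w|\le At^{-\alpha}$ when
$\xi\le L$, gives the result.
\end{proof}

\begin{prop}\label{compact}
Let $u_0\in X$ with $M(u_0)=0$. Every sequence $\lambda_n\to\infty$ has a
subsequence along which $u_{\lambda_n}$ converges, locally uniformly in
$(0,\infty)\times\rr^N$, to a $C^{1,2}$ solution $v$ of $v_t-\Delta v=|\nabla v|^p$.
This solution satisfies
\begin{equation}\label{sing}
0\le v(t,x)\le A\,t^{-\alpha}e^{-|x|^2/5t}
\end{equation}
for some $A>0$. For each $t>0$, $u_{\lambda_n}(t)\to v(t)$ in $X$, and also in
$L^1(\rr^N)$ if $u_0\in L^1(\rr^N)$.
\end{prop}

\begin{proof}
The bound \eqref{type1} is invariant under \eqref{scal}. Interior parabolic
estimates \cite{LSU} thus provide a subsequence converging to a solution $v$. It is
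non-negative, since $u(t)\ge e^{t\Delta}u_0$ and
$t^\alpha\|e^{t\Delta}u_0\|_\infty\to0$.

Multiplying $u_0$ by a cut-off function, we find $R>0$ and $\tilde u_0\in X$ such
that $\tilde u_0=u_0$ outside $B(0,R)$, $|\tilde u_0|\le|u_0|$ and
$\|\tilde u_0\|_r\le\eps_0$. By Proposition~\ref{small}, the corresponding solution
$\tilde u$ satisfies \eqref{type1}, and $\tilde u_\lambda(t)\to0$ in $X$ as
$\lambda\to\infty$. If $u_0$ is integrable, we also have
$\|\tilde u_\lambda(t)\|_1\le C\lambda^{2\alpha-N}\to0$. Lemma~\ref{gauss} applies to
$u-\tilde u$ and gives, after rescaling,
$$
|u_\lambda(t,x)-\tilde u_\lambda(t,x)|\le A\,t^{-\alpha}
\exp\Big(-\frac{(|x|-R/\lambda)_+^2}{5t}\Big).
$$
This proves \eqref{sing}. It also shows that
$u_{\lambda_n}(t)-\tilde u_{\lambda_n}(t)$ converges to $v(t)$ in
$L^1(\rr^N)\cap L^\infty(\rr^N)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
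\section{Uniqueness of the singular solution}\label{s5}

For $A>0$, let $\VV_A$ be the set of $C^{1,2}$ solutions $v$ to
$v_t-\Delta v=|\nabla v|^p$ in $(0,\infty)\times\rr^N$ which satisfy \eqref{sing} and
$\|v(t)\|_r\ge\eps_0$ for all $t>0$. This set is invariant under \eqref{scal}. It is
compact for locally uniform convergence, by \eqref{bern}, interior estimates and
dominated convergence.

\begin{prop}\label{liouville}
The set $\VV_A$ has at most one element. Such an element has the form
$t^{-\alpha}f(x/\sqrt t)$, where $f$ is a positive, radially symmetric and
non-increasing solution to \eqref{prof} with
\begin{equation}\label{fdecay}
f(y)+|\nabla f(y)|\le Ce^{-|y|^2/6}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: symmetry.} Let $v\in\VV_A$. Let $\Sigma=\{x\cdot e>d\}$ with $|e|=1$
and $d>0$, and let $x^*$ be the reflection of $x$ in $\partial\Sigma$. The function
$w(t,x)=v(t,x)-v(t,x^*)$ solves an equation of the form \eqref{lin}, and vanishes on
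$\partial\Sigma$ and at infinity. So $\sup_\Sigma w_+(t)$ is non-increasing. By
\eqref{sing}, it is at most $At^{-\alpha}e^{-d^2/5t}$, which tends to zero as
$t\to0$. Hence $w\le0$ in $\Sigma$.

If $|x'|<|x|$, the hyperplane bisecting the segment $[x',x]$ is of this type, with
$x\in\Sigma$. Therefore $v(t,x)\le v(t,x')$. By continuity, $v(t)$ is radially
symmetric and non-increasing.

\medskip

\emph{Step 2: $\VV_A$ is totally ordered.} Let $v_1,v_2\in\VV_A$ and $\tau>0$. Put
$w(t,x)=v_2(t+\tau,x)-v_1(t,x)$, which solves \eqref{lin} for some drift $b$, and
$$
\Pi(t,x,y)=w_+(t,x)\,w_-(t,y),\qquad t>0,\quad x,y\in\rr^N,\quad|x|\le|y| .
$$
As $w$ is radially symmetric, $\Pi$ vanishes when $|x|=|y|$. It also tends to zero as
$|y|\to\infty$, locally uniformly in $t>0$. Where it is positive, it equals
$-w(t,x)w(t,y)$ and solves
$$
\Pi_t-\Delta_x\Pi-\Delta_y\Pi=b(t,x)\cdot\nabla_x\Pi+b(t,y)\cdot\nabla_y\Pi .
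$$
By the maximum principle, $\sup\Pi(t)$ is non-increasing.

We claim that $\sup\Pi(t)\to0$ as $t\to0$. First, $w_+\le\|v_2(\tau)\|_\infty$. Let
$\delta>0$ and suppose that $\Pi(t,x,y)>0$. If $|y|\le\delta$, then
$v_1(t,x)\ge v_1(t,y)$ by Step~1, and \eqref{bern} gives
$$
w_-(t,y)\le w(t,x)-w(t,y)\le v_2(t+\tau,x)-v_2(t+\tau,y)\le C_\tau\delta .
$$
If $|y|\ge\delta$, then $w_-(t,y)\le v_1(t,y)\le At^{-\alpha}e^{-\delta^2/5t}$.
Letting $t\to0$ and then $\delta\to0$ proves the claim. Consequently $\Pi\equiv0$.

We now let $\tau\to0$. We find that $v_2(t)-v_1(t)$ cannot be positive at some radius
and negative at a larger one. The same is true with $v_1$ and $v_2$ exchanged, so
$v_2(t)-v_1(t)$ does not change sign. One of the two orderings then holds along a
sequence of times tending to zero, and hence at all times by comparison.

\medskip

\emph{Step 3: self-similarity.} Assume that $\VV_A$ is not empty. The sets
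$\{v\in\VV_A:v\ge v_1\}$, $v_1\in\VV_A$, are compact, non-empty and nested. So
$\VV_A$ has a greatest element $\overline v$, and likewise a least element
$\underline v$. The scalings \eqref{scal} are order-preserving bijections of
$\VV_A$, and must fix both. Thus
$$
\underline v(t,x)=t^{-\alpha}f(x/\sqrt t),\qquad
\overline v(t,x)=t^{-\alpha}\overline f(x/\sqrt t),
$$
where $f\le\overline f$ solve \eqref{prof}. They are positive by the strong maximum
principle. For $t\in[1/2,1]$, each of $\underline v$ and $\overline v$ solves an
equation of the form \eqref{lin} with bounded drift. Interior gradient estimates on
unit balls and \eqref{sing} then give \eqref{fdecay} for $f$ and $\overline f$.

\medskip

\emph{Step 4: $f=\overline f$.} Define $\rho$ by \eqref{rho}. Since $f'\le0$, we have
$\nabla\log\rho=y/2+DH(\nabla f)$. The linearisation of \eqref{prof} at $f$ is
therefore
\begin{equation}\label{L}
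\LL\varphi=\Delta\varphi+\Big(\frac y2+DH(\nabla f)\Big)\cdot\nabla\varphi
+\alpha\varphi=\frac1\rho\,{\rm div}(\rho\nabla\varphi)+\alpha\varphi .
\end{equation}
Put $\varphi=\overline f-f\ge0$. The homogeneity and the convexity of $H$ give,
respectively,
\begin{equation}\label{Lf}
\LL f=(p-1)|\nabla f|^p,\qquad\LL\varphi\le0 .
\end{equation}
By Green's formula,
$$
(p-1)\int_{|y|<R}\rho\,\varphi\,|\nabla f|^p
\le\int_{|y|<R}\rho\,(\varphi\,\LL f-f\,\LL\varphi)
=\int_{|y|=R}\rho\,(\varphi f'-f\varphi').
$$
The last integral tends to zero as $R\to\infty$, by \eqref{fdecay} and
$\rho\le e^{|y|^2/4}$. Since $f$ is not constant, $\varphi$ vanishes at some point.
The strong maximum principle for $\overline v-\underline v$ then gives
$\varphi\equiv0$. So $\underline v=\overline v$, and $\VV_A$ is a single point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
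\section{Proof of Theorem \ref{t1}}\label{s6}

Let $\DD'$ be the set of $u_0\in X$ such that $\|u(t_0)\|_r<\eps_0$ for some
$t_0\ge0$. It contains zero and is open by \eqref{cont}. Restarting the equation at
time $t_0$, we see from Proposition~\ref{small} that (D) holds for $u_0\in\DD'$.

Let $\HH'=\{u_0\in X:M(u_0)>0\}$. This set is open, because
\begin{equation}\label{Mlip}
|M(u_0)-M(\tilde u_0)|\le\|u_0-\tilde u_0\|_\infty .
\end{equation}
By Proposition~\ref{hyp}, (H) holds for $u_0\in\HH'$. If $g\in X$ and $g(x_0)>0$, we
apply Lemma~\ref{sub} to the datum $ag$ with $t_0=0$, $\eta=a\|g\|_\infty$,
$m=\eta+ag(x_0)/2$ and a small fixed $R$. This gives
\begin{equation}\label{large}
M(ag)\ge\frac{a}{2}\,g(x_0)-Ca^{2-p}>0\qquad\mbox{for large }a,
\end{equation}
so $\HH'$ is not empty.

The open sets $\DD'$ and $\HH'$ are disjoint and $X$ is connected. Hence
$\TT'=X\setminus(\DD'\cup\HH')$ is not empty. For $u_0\in\TT'$, we have $M(u_0)=0$
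and $\|u(t)\|_r\ge\eps_0$ for all $t$. Every limit $v$ given by
Proposition~\ref{compact} thus belongs to some $\VV_A$. The sets $\VV_A$ increase
with $A$, so Proposition~\ref{liouville} shows that their union consists of exactly
one function, $U(t,x)=t^{-\alpha}f(x/\sqrt t)$. Therefore $u_\lambda(1)\to f$ in $X$
as $\lambda\to\infty$, and also in $L^1(\rr^N)$ if $u_0$ is integrable. With
$\lambda=\sqrt t$, this is (T).

The three behaviours exclude each other, since they give different limits for
$\|u(t)\|_r$. Hence $\DD'=\DD$, $\TT'=\TT$ and $\HH'=\HH$.

Finally, let $h\in X\cap C^2(\rr^N)$ solve \eqref{prof}. The classical solution with
datum $h$ is $(1+t)^{-\alpha}h(x/\sqrt{1+t})$. It cannot satisfy (H). If it
satisfies (D) then $h=0$, and if it satisfies (T) then $h=f$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{t2} - Instability of $U$}\label{s7}

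We first show that $\LL$ has a growing mode, and that the growth persists under
small changes of the drift.

\begin{lemma}\label{grow}
We have $0<\mu<\alpha$. For each $\kappa\in(0,\mu)$ there are $R,\eta,c>0$ with the
following property. If $\omega\ge0$ is of class $C^{1,2}$ and satisfies
$\omega_s\ge\LL\omega-\eta|\nabla\omega|$ in $[s_0,s_1]\times\rr^N$, then
$$
\omega(s,0)\ge c\,e^{(\mu-\kappa)(s-s_0)}\min_{|y|\le R}\omega(s_0,y),
\qquad s\in[s_0,s_1].
$$
\end{lemma}

\begin{proof}
By \eqref{fdecay}, we may use $f$ as a test function in \eqref{mu}. By \eqref{Lf},
$$
\int\rho\,\big(\alpha f^2-|\nabla f|^2\big)=(p-1)\int\rho\,f\,|\nabla f|^p>0,
$$
so $\mu>0$. Also by \eqref{fdecay}, the ratio $\rho/e^{|y|^2/4}$ lies between two
positive constants. The classical inequality
$\int e^{|y|^2/4}|\nabla\varphi|^2\ge(N/2)\int e^{|y|^2/4}\varphi^2$ then gives
$\mu<\alpha$.

Let $\LL\varphi=\mu_R\varphi$, where $\varphi>0$ is the principal Dirichlet
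eigenfunction in $B(0,R)$ with $\max\varphi=1$. By \eqref{L} and \eqref{mu},
$\mu_R\to\mu$ as $R\to\infty$. For $k>1$, Young's inequality yields
\begin{align*}
\LL\varphi^k-\eta|\nabla\varphi^k|
&=\big(\alpha-k(\alpha-\mu_R)\big)\varphi^k+k(k-1)\varphi^{k-2}|\nabla\varphi|^2
-\eta k\varphi^{k-1}|\nabla\varphi|\\
&\ge\Big(\alpha-k(\alpha-\mu_R)-\frac{k\eta^2}{4(k-1)}\Big)\varphi^k .
\end{align*}
We choose $R$ large, then $k$ close to $1$, and then $\eta$ small, so that the last
bracket is at least $\mu-\kappa$. It remains to compare $\omega$ in $B(0,R)$ with
$e^{(\mu-\kappa)(s-s_0)}\varphi^k\min_{|y|\le R}\omega(s_0,y)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t2}.}
Let $u_0\in\TT$. We use the variables $s=\log t$, $y=x/\sqrt t$, and set
$v(s,y)=t^\alpha u(t,x)$. By (T), $u_\lambda(1/2)\to U(1/2)$ uniformly as
$\lambda\to\infty$. Applying \eqref{cont} to $u_\lambda-U$ on $[1/2,1]$, we get
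\begin{equation}\label{gradconv}
\lim_{s\to\infty}\|\nabla v(s)-\nabla f\|_\infty=0 .
\end{equation}

(i) Let $\tilde u$ be the solution with datum $u_0+\psi$. Then $w=\tilde u-u$ is
positive for $t>0$. By convexity, $w_t-\Delta w\ge DH(\nabla u)\cdot\nabla w$. Hence
$\omega(s,y)=t^\alpha w(t,x)$ satisfies
$$
\omega_s\ge\LL\omega-\|DH(\nabla v(s))-DH(\nabla f)\|_\infty\,|\nabla\omega| .
$$
By \eqref{gradconv}, Lemma~\ref{grow} applies with $\kappa=\mu/2$ and $s_0$ large.
So $t^\alpha w(t,0)\to\infty$. This rules out (D) and (T) for $\tilde u$, and
$u_0+\psi\in\HH$.

Next, $M(u_0-\psi)\le M(u_0)=0$. If $u_0-\psi$ belonged to $\TT$, the previous
argument would give $u_0\in\HH$. Therefore $u_0-\psi\in\DD$.

(ii) We saw in Section~\ref{s6} that $\DD$ and $\HH$ are open. By (i), each point of
$\TT$ is a limit of points of $\DD$ and of points of $\HH$. So $\TT$ is their common
boundary. A convex combination of two solutions is a supersolution, so $M$ is a
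convex function. Thus $\DD\cup\TT=\{M=0\}$ is convex, and so is its interior $\DD$.

(iii) The open convex set $\DD$ contains zero, and $ag\in\HH$ for large $a$ by
\eqref{large}. The half-line $\{ag:a\ge0\}$ therefore meets $\partial\DD=\TT$ at
exactly one point. It lies in $\DD$ before this point, and outside
$\overline{\DD}$, that is in $\HH$, after it. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{t3}}\label{s8}

The bounds on $\mu$ are in Lemma~\ref{grow}. Fix $\kappa\in(0,\mu)$ and take $R$ and
$\eta$ from that lemma. We decrease $\eta$ so that $\eta<1$ and
$\eta(1+\alpha)\le\kappa$. Below, constants may depend on $\kappa$, $u_0$ and $\psi$,
but not on $\eps$.

For $0<|\eps|\le1$, let $u^\eps$ be the solution with datum $u_0+\eps\psi$. The
difference $w=u^\eps-u$ has the sign of $\eps$. We put
$\omega(s,y)=t^\alpha|w(t,x)|$, in the variables of Section~\ref{s7}. Given
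$\delta\in(0,\|f\|_\infty)$, let $t_\eps=e^{s_\eps}$ be the first time at which
$t^\alpha\|w(t)\|_\infty=\delta$. It is finite by Theorem~\ref{t2}~(i). It tends to
infinity as $\eps\to0$, because $\|w(t)\|_\infty\le|\eps|\,\|\psi\|_\infty$.

\medskip

\emph{Step 1: the size of $t_\eps$.} After rescaling, \eqref{cont} gives
$\|\nabla\omega(s)\|_\infty\le C\delta$ for $s\le s_\eps$, with $C$ independent of
$\delta$. By \eqref{lin} and \eqref{gradconv}, we can therefore fix $\delta$ and
$s_0\ge0$ such that
\begin{equation}\label{near}
|\omega_s-\LL\omega|\le\eta|\nabla\omega|\qquad\mbox{for }s_0\le s\le s_\eps .
\end{equation}

The non-negative function $z=w/\eps$ solves \eqref{lin} with $z(0)=\psi$ and
$\|b(t)\|_\infty\le Ct^{-(p-1)/2}$. By \eqref{cont},
$\|z(t)-e^{t\Delta}\psi\|_\infty\le Ct^{1-p/2}$ for $t\le1$. So at a small fixed time,
$z$ exceeds $\|\psi\|_\infty/2$ at a maximum point of $\psi$. Harnack's inequality
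\cite{Ar} then gives $\min_{|y|\le R}\omega(s_0,y)\ge c|\eps|$, and Lemma~\ref{grow}
yields
\begin{equation}\label{up}
\delta\ge c\,|\eps|\,t_\eps^{\mu-\kappa}.
\end{equation}

For the converse, let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dy)$.
Lemma~\ref{gauss} applies to $w$ on any bounded time interval, with $A=O(|\eps|)$.
Together with interior gradient estimates, it shows that
$\omega+|\nabla\omega|\le C|\eps|e^{-|y|^2/6}$ on bounded intervals of $s\ge s_0$. In
particular $\|\omega(s_0)\|_\rho\le C|\eps|$, and we may multiply \eqref{near} by
$\rho\omega$ and integrate. Using \eqref{L} and \eqref{mu}, we find
$$
\frac12\frac{d}{ds}\|\omega\|_\rho^2
\le(\alpha+\eta)\|\omega\|_\rho^2-(1-\eta)\|\nabla\omega\|_\rho^2
\le(\mu+\kappa)\|\omega\|_\rho^2,\qquad s_0\le s\le s_\eps .
$$
The weight $\rho$ is bounded from below. The $L^2$-$L^\infty$ smoothing estimate for
\eqref{lin} with bounded drift \cite{Ar}, applied after rescaling, then gives
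\begin{equation}\label{down}
\delta=\|\omega(s_\eps)\|_\infty\le C\|\omega(s_\eps-1)\|_2
\le C|\eps|\,t_\eps^{\mu+\kappa}.
\end{equation}

\medskip

\emph{Step 2: the solution after time $t_\eps$.} Put
$g_\eps(y)=t_\eps^\alpha u^\eps(t_\eps,\sqrt{t_\eps}\,y)$. By scaling,
\begin{equation}\label{MI}
M(u_0+\eps\psi)=t_\eps^{-\alpha}M(g_\eps),\qquad
I(u_0+\eps\psi)=t_\eps^{N/2-\alpha}I(g_\eps),
\end{equation}
the second identity being for integrable $u_0$.

On $(0,t_\eps]$, the solution $u^\eps$ satisfies \eqref{type1} uniformly in $\eps$.
By Lemma~\ref{gauss}, the functions $g_\eps-v(s_\eps)$ have a common Gaussian bound,
and they are uniformly Lipschitz continuous. Moreover $v(s_\eps)\to f$ in $X$, and
also in $L^1(\rr^N)$ if $u_0$ is integrable. Every sequence $\eps\to0$ thus has a
subsequence along which $g_\eps$ converges in these spaces. The limit $g$ satisfies
$\|g-f\|_\infty=\delta$. Recall that $f\in\TT$.

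If $\eps\searrow0$, then $g\ge f$, so $g\in\HH$ by Theorem~\ref{t2}~(i). By
\eqref{Mlip}, $M(g_\eps)\to M(g)\in(0,\infty)$.

If $\eps\nearrow0$ and $u_0$ is integrable, then $g\le f$, so $g\in\DD$. Also
$g\ge0$, because $u^\eps(t)\ge e^{t\Delta}(u_0-\psi)$, and $g\neq0$, because
$\delta<\|f\|_\infty$. Hence $\liminf I(g_\eps)\ge\int g>0$. On the other hand, the
solution with datum $g$ has $L^r$-norm less than $\eps_0$ at some time $t_1$. By
\eqref{cont}, the same holds for the solutions with data $g_\eps$ when $|\eps|$ is
small, and they are bounded in $L^1(\rr^N)\cap L^\infty(\rr^N)$ at time $t_1$.
Proposition~\ref{small} then gives $\limsup I(g_\eps)<\infty$.

Since the sequence was arbitrary, $M(g_\eps)$ for small $\eps>0$, and $I(g_\eps)$ for
small $\eps<0$, stay between two positive constants. We combine \eqref{MI} with
\eqref{up} and \eqref{down}, let $\eps\to0$, and finally let $\kappa\to0$. This gives
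both limits in Theorem~\ref{t3}. \qed

\end{document}
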